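\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\subs}{\subseteq}
\newcommand{\topic}[1]{\medskip\noindent{\sf #1}\par\nopagebreak\smallskip}
\numberwithin{equation}{section}

\begin{document}
\title{Getting no more colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Easton-type theorem for square-brackets partition relations at a strongly inaccessible cardinal $\kappa$: the largest $\theta$ with $\kappa\nrightarrow[\kappa]^n_\theta$ can be any nondecreasing function of $n\geq2$ whose values are infinite cardinals at most $\kappa$. We also show that the least $\theta$ with $\kappa\rightarrow[\kappa]^2_\theta$ can be any infinite cardinal up to $\kappa^+$, including a singular cardinal or $\kappa$ itself. In all of our models, every coloring of pairs with fewer than $\kappa$ colors has a large monochromatic rectangle. Thus the theorems of Eisworth and Rinot on improving colorings at successors of singular cardinals can fail at inaccessibles. We use one weakly compact cardinal, and this is optimal.
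\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a strong coloring of a regular cardinal can be improved for free, by raising the number of colors, lowering the exponent, or passing from squares to rectangles. We begin with the notation; the square-brackets symbol comes from \cite{EHR}.

\begin{definition}
Let $\kappa$ be a regular cardinal.
\begin{enumerate}
\item $\kappa\nrightarrow[\kappa]^n_\theta$ says that some $c:[\kappa]^n\to\theta$ maps $[A]^n$ onto $\theta$ for every unbounded $A\subs\kappa$. Its negation is written $\kappa\rightarrow[\kappa]^n_\theta$.
\item A \emph{rectangle} is a set $\{(\alpha,\beta)\in A\times B:\alpha<\beta\}$ with $A$ and $B$ unbounded in $\kappa$. We write $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$ if some $c:[\kappa]^2\to\theta$ maps every rectangle onto $\theta$, and $\kappa\rightarrow(\kappa;\kappa)^2_\theta$ if every $c:[\kappa]^2\to\theta$ is constant on some rectangle.
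\end{enumerate}
\end{definition}

If $\kappa$ is the successor of a regular cardinal, then $\kappa\nrightarrow[\kappa]^2_\kappa$ holds outright \cite{Tod}. For $\kappa=\mu^+$ with $\mu$ singular, Eisworth \cite{Eis} proved that this relation follows once $\kappa\nrightarrow[\kappa]^2_\tau$ holds for all $\tau<\mu$. Rinot \cite{Rin12} went on to show that $\kappa\nrightarrow[\kappa]^2_\theta$ implies $\kappa\nrightarrow[\kappa;\kappa]^2_\theta$ at these cardinals. Rinot and Zhang \cite{RZ} constructed the underlying transformations at other regular cardinals, assuming $\square(\kappa)$ or a failure of stationary reflection. The question of lowering the exponent is raised, for successors of singular cardinals, in \cite{Rin23}.

Something can be said about every regular cardinal, by a variant of the patching argument in the introduction of \cite{Eis}.

\begin{proposition}\label{patch}
Let $\kappa$ be regular, and let $\theta$ be either $\kappa$ or a singular cardinal below $\kappa$. If $\kappa\nrightarrow[\kappa]^2_\tau$ whenever $0<\tau<\theta$, then $\kappa\nrightarrow[\kappa]^3_\theta$.
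\end{proposition}

\begin{proof}
For each nonzero ordinal $\tau<\theta$, fix a witness $d_\tau:[\kappa]^2\to\tau$. If $\theta=\kappa$, give $\alpha<\beta<\gamma$ the color $d_{\alpha+1}(\beta,\gamma)$. Otherwise let $\langle\tau_i:i<\cf(\theta)\rangle$ be a cofinal sequence of nonzero ordinals in $\theta$, and use the color $d_{\tau_i}(\beta,\gamma)$, where $i=d_{\cf(\theta)}(\alpha,\beta)$. Given $i$ and an unbounded $A$, some $\alpha\in A$ has $d_{\cf(\theta)}(\alpha,\beta)=i$ for unboundedly many $\beta\in A$, or else we could thin out $A$ to omit $i$. Hence all colors below $\tau_i$ appear on $[A]^3$.
\end{proof}

The results quoted above suggest that a better argument might give exponent $2$. We show that none can. We also show that, for infinitely many colors, the relations $\kappa\nrightarrow[\kappa]^n_\theta$ imply one another only in the two trivial ways: one may decrease $\theta$, and one may increase $n$.

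\begin{mainthm}
Assume {\sf GCH}, and let $\kappa$ be weakly compact. Each of the following can be arranged in a cofinality-preserving forcing extension in which $\kappa$ is strongly inaccessible and $\kappa\rightarrow(\kappa;\kappa)^2_\tau$ holds for all $\tau<\kappa$.
\begin{enumerate}
\item Given any nondecreasing sequence $\langle\lambda_n:2\leq n<\omega\rangle$ of cardinals with $1\leq\lambda_n\leq\kappa$, we have, for all $n\geq 2$ simultaneously,
\[
\kappa\nrightarrow[\kappa]^n_{\lambda_n},\qquad\text{and}\qquad
\kappa\rightarrow[\kappa]^n_\theta\ \text{ for every infinite cardinal }\theta>\lambda_n.
\]
\item Given any infinite cardinal $\theta\leq\kappa$, we have
\[
\kappa\nrightarrow[\kappa]^2_\tau\ \text{ whenever }0<\tau<\theta,\qquad\text{and}\qquad\kappa\rightarrow[\kappa]^2_\theta.
\]
\end{enumerate}
\end{mainthm}

The usual ways of destroying weak compactness allow no such control. A $\kappa$-Souslin tree (Jensen, Shore \cite{Shore}), a nonreflecting stationary set \cite{Tod}, and $\square(\kappa)$ \cite{Rin14} each yield $\kappa\nrightarrow[\kappa]^2_\kappa$. It is folklore that adding $\kappa$ Cohen subsets to a regular $\lambda<\kappa$ leaves exactly $\lambda$ colors, but then $\kappa$ is not a strong limit, and the number of colors is the same for all exponents and for rectangles.

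Our proof borrows several ideas. Destroying weak compactness with a generic tree, and recovering it with a branch, is due to Kunen \cite{Kun}. The sealing argument is the classical one for Souslin trees, and iterations that control the subtrees of an Aronszajn tree appear at $\omega_1$ in \cite{AS,LM}. Forcing positive square-brackets relations one coloring at a time goes back to Shelah \cite{Sh276}. Computing colors along many generic branches comes from Harrington's proof of the Halpern--L\"auchli theorem and its version for measurable cardinals \cite{Sh288,DLM}. Finally, Lemma~\ref{ground}(2) is a form of a theorem of Shelah \cite{Sh289}.

Section~3 describes an iteration that adds a colored tree, and gives a criterion for its coloring to stay strong. Section~4 shows how to destroy colorings with too many colors while meeting this criterion, and Section~5 completes the proof.

\section{Background material}

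\topic{Forcing conventions}

From now on $\kappa$ is strongly inaccessible, and \emph{small} means of size less than $\kappa$. Stronger conditions are smaller. A poset is \emph{distributive} if every small family of dense open sets has dense intersection. Such a poset adds no small subsets of the ground model, and each small subset of its generic filter has a lower bound in the filter. A \emph{power} of a poset is a product, with small supports, of at least one and at most $\kappa$ copies of it. We use the standard fact that an atomless $\kappa$-closed poset of size $\kappa$ is forcing equivalent to $\Add(\kappa,1)$.

If $\langle y_t:t\in X\rangle$ is a family and $u\subs X$ is finite, then $y_u$ denotes $\langle y_t:t\in u\rangle$. The order in which $u$ is listed will never matter.

\topic{Limits}

Suppose $\kappa$ is weakly compact, $|I|\leq\kappa$, and $L_i$ is small for each $i\in I$. Let $g^\gamma$ $(\gamma<\kappa)$ be partial functions such that, for each $i\in I$, we have $g^\gamma(i)\in L_i$ for all large $\gamma$. By the tree property there is a $g\in\prod_{i\in I}L_i$ which, on any small subset of $I$, agrees with $g^\gamma$ for unboundedly many $\gamma$. We call $g$ a \emph{limit} of the $g^\gamma$.

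\topic{Patterns}

Fix the sequence $\langle\lambda_n\rangle$ of the Main Theorem. (For part (2) it plays no role, and we may take $\lambda_n=1$.) A \emph{pattern} on a nonzero ordinal $\delta<\kappa$ is a function $C$ assigning an ordinal $C(w)<\lambda_{|w|}$ to each finite $w\subs\delta$ with $|w|\geq2$. An \emph{embedding} of patterns is an increasing map preserving these values, and its range is a \emph{copy}. Two finite subsets of $\delta$ have the same \emph{type} if there is an increasing bijection between them that preserves $C$ on all subsets. There are $\kappa$ patterns. Any small set of them embeds into a single one: place them side by side and give mixed sets the value $0$.

\topic{The ground model}

\begin{lemma}\label{ground}
Assume {\sf GCH}, and let $\kappa$ be weakly compact. There is a cofinality-preserving extension in which the following hold.
\begin{enumerate}
\item $\kappa$ is strongly inaccessible, $2^\kappa=\kappa^+$, and $\Add(\kappa,1)$ forces that $\kappa$ is weakly compact.
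\item For every pattern $C$, $n<\omega$ and $\tau<\kappa$, there is a pattern $C'$ on some $\rho<\kappa$ such that, for every $f:[\rho]^{\leq n}\to\tau$, there is a copy of $C$ in $C'$ on which $f(w)$ depends only on the type of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the Easton support iteration of length $\kappa$ that forces with $\Add(\gamma,1)*\Add(\gamma^+,\gamma^{+\omega})$ at each inaccessible $\gamma<\kappa$. Preservation of cofinalities and (1) follow by Silver's argument (see \cite{Cum}). Namely, let $G*g$ be generic for the iteration followed by $\Add(\kappa,1)$, and let $j:M\to N$ be an embedding with critical point $\kappa$ between $\kappa$-models of the original universe. The part of the image iteration beyond $G*g$ is $\kappa$-closed, and $N[G*g]$ has size $\kappa$ and is closed under small sequences. So we can build a generic for it in $\kappa$ steps, and then do the same for $\Add(j(\kappa),1)$ below the condition $g$. Hence $j$ lifts to $M[G*g]$.

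For (2), let $C$ be a pattern on $\delta$, and let $\chi<\kappa$ be an infinite cardinal above $\delta$, $\tau$ and all values of $C$. Choose a nontrivial stage $\gamma>\beth_\omega(\chi)$, and put $\mu=\gamma^+$ and $\rho=\gamma^{+\omega}$. Work in the model just before $\Add(\mu,\rho)$ is used; there {\sf GCH} holds from $\gamma$ on. View this forcing as adding $h:[\rho]^{<\omega}\to\mu$ by conditions of size less than $\mu$. Let $C'(w)=h(w)$ if $h(w)<\lambda_{|w|}$, and $C'(w)=0$ otherwise.

Later stages add no subsets of $\rho$, so any $f$ as in (2) has a name $\dot f$ for this forcing. By the $\mu^+$-chain condition, each $\dot f(a)$ is decided by a maximal antichain that mentions only subsets of some $Z(a)\in[\rho]^{\leq\mu}$. Since $\rho=\beth_\omega(\mu)$, the Erd\H{o}s--Hajnal free set theorem (see \cite{EHMR}) gives $H\in[\rho]^\mu$ with $Z(a)\cap H\subs a$ for all $a\in[H]^{\leq n}$.

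Let $h_0$ be $h$ with its values on subsets of $H$ of size at least two deleted. For $a\in[H]^{\leq n}$, the value $f(a)$ is determined by $h_0$ and the finitely many deleted values on subsets of $a$. In the extension by $h_0$, color $a$ by the table that lists the value of $\dot f(a)$ for each way of filling in these values with ordinals below $\chi$. We identify $a$ with $|a|$ here, so there are at most $2^\chi$ tables. By the Erd\H{o}s--Rado theorem, $H$ has $\mu$ disjoint subsets of order type $\delta$ that are homogeneous in all exponents up to $n$. By genericity, $h$ copies $C$ onto one of them, and this copy is as required.
\end{proof}

From now on $V$ denotes this extension. Note that (2) persists in any further distributive extension.

\section{The iteration}

\begin{definition}
Let $R$ be a poset. A \emph{state} is a pair $(A,\langle y_t:t\in X\rangle)$, where $A\subs\kappa$ and $X\neq\emptyset$ are small and $y_t\in R$. The $y_t$ are its \emph{members}.

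Let $\Gamma$ be a set of pairs $(a,\vec r)$, with $a\in[\kappa]^{<\omega}$ and $\vec r$ a finite sequence from $R$. A state \emph{obeys} $\Gamma$ if $(a,y_u)\in\Gamma$ for all finite $a\subs A$ and $u\subs X$. We call $\Gamma$ a \emph{rule} on $R$ if it is closed under permuting and strengthening the terms of $\vec r$, and some state obeys it.
\end{definition}

A \emph{stump} is a small nonempty subset of ${}^{<\kappa}\kappa$, closed under initial segments, with a top level to which every node can be extended. For a rule $\Gamma$, let $Q(\Gamma)$ consist of the triples $(t,\pi,A)$ such that
\begin{itemize}
\item $t$ is a stump and $\pi:t\to R$ satisfies $\pi(s')\leq\pi(s)$ whenever $s\subs s'$, and
\item $A$, together with the restriction of $\pi$ to the top level, is a state obeying $\Gamma$.
\end{itemize}
We call $\pi(s)$ the \emph{label} of $s$. A condition is strengthened by end-extending $t$ and enlarging $\pi$ and $A$. Our density arguments will have the following form. We enlarge $A$ and replace each top label by a small nonempty family below it. If the resulting state obeys $\Gamma$, it can serve as the next level.

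We define posets $P_\xi$ for $\xi\leq\kappa^+$. Stage $\eta$ will add a tree $T_\eta$ with a labeling $\pi_\eta$, and a set $H_\eta\subs\kappa$; these are the unions of the three components. In the extension by $P_\xi$, let
\[
R_\xi=\{r: r\text{ is a small partial function on }\xi\times\kappa\text{ with }r(\eta,i)\in T_\eta\},
\]
ordered by enlarging the domain and extending the values. Let $\dot\Gamma_\xi$ be a $P_\xi$-name for a rule on $R_\xi$. For now these rules are arbitrary, except that $\Gamma_0$ is the \emph{trivial} rule, containing all pairs, on the one-element poset $R_0$.

A condition in $P_\xi$ is a function $p\in V$, defined on a small subset of $\xi$, such that for each $\eta\in\dom(p)$,
\begin{itemize}
\item $p(\eta)=(t^p_\eta,\pi^p_\eta,A^p_\eta)$, and $p\restr\eta$ is a condition forcing $p(\eta)\in Q(\dot\Gamma_\eta)$, and
\item whenever $\pi^p_\eta(s)(\zeta,i)$ is defined, $\zeta\in\dom(p)$ and this value lies in $t^p_\zeta$.
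\end{itemize}
The order is coordinatewise. As usual, $P_\eta$ is a complete suborder of $P_\xi$ for $\eta<\xi$. We write $G_\xi$ for the generic filter on $P_\xi$, and $G=G_{\kappa^+}$.

\topic{Closure}

For $\xi\geq1$, let $E_\xi$ be the set of pairs $(p,r)$ where $p\in P_\xi$ and $r$ is a small partial function on $\dom(p)\times\kappa$ with $r(\eta,i)\in t^p_\eta$. It is ordered coordinatewise. Call $(p,r)$ \emph{flat of height $\delta$} if
\begin{itemize}
\item $0\in\dom(p)$ and every $t^p_\eta$ has top level $\delta$,
\item all values of $r$, and all values of the top labels of $p$, have length $\delta$, and
\item every top node of $t^p_\eta$ is of the form $r(\eta,i)$.
\end{itemize}

Consider a small decreasing sequence of flat pairs $(p_\nu,r_\nu)$ whose heights $\delta_\nu$ have no maximum. Let $\delta=\sup_\nu\delta_\nu$, and let $t_\eta,\pi_\eta,A_\eta$ and $r$ be the coordinatewise unions. We identify a cofinal branch $b$ of $t_\eta$ with a sequence of length $\delta$, and let $\pi_\eta(b)$ be the coordinatewise union of the labels along $b$. By flatness, each $r(\eta,i)$ is a cofinal branch of $t_\eta$, and each $\pi_\eta(b)(\zeta,i)$ is a cofinal branch of $t_\zeta$. A \emph{cap} for the sequence is a choice of sets $B_\eta$ of cofinal branches of $t_\eta$ such that
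\begin{equation}\label{cap}
r(\eta,i)\in B_\eta,\qquad\text{and}\qquad b\in B_\eta\Longrightarrow\pi_\eta(b)(\zeta,i)\in B_\zeta,
\end{equation}
whenever these values are defined. The sets of all cofinal branches form a cap.

\begin{lemma}\label{closure}
\begin{enumerate}
\item For any cap, the function $q$ given by $q(\eta)=(t_\eta\cup B_\eta,\pi_\eta,A_\eta)$ is a condition, and $(q,r)$ is a lower bound for the sequence.
\item The flat pairs form a dense $\kappa$-closed subset of $E_\xi$, and their heights below any pair are unbounded in $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $B_\eta$ is small because $\kappa$ is inaccessible. The branches $r(\eta,i)$ cover $t_\eta$, so $t_\eta\cup B_\eta$ is a stump. Assume inductively that $q\restr\eta$ is a condition; it is then below every $p_\nu\restr\eta$. By \eqref{cap}, the values of the new labels lie in its stumps. Given finite $a\subs A_\eta$ and $u\subs B_\eta$, choose $\nu$ such that $a\subs A^{p_\nu}_\eta$ and the branches in $u$ have distinct restrictions to $\delta_\nu$. Then $p_\nu\restr\eta$ forces that $a$, with the labels of these restrictions, belongs to $\dot\Gamma_\eta$. Rules are closed under strengthening, so $q\restr\eta$ forces the same for the labels of the branches.

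(2) Given $(p,r)$, we may assume $0\in\dom(p)$. Let $\delta$ be above all top levels of $p$. Extend each top node $s$ by zeros to length $\delta$. Give the intermediate nodes the label of $s$, and give the last node a label obtained by extending each value of the label of $s$ to a new top node. By induction on $\eta$ this is a condition, again because rules are closed under strengthening. Now extend the values of $r$ to top nodes, and use fresh coordinates to list all the top nodes. The result is flat.

If the heights of a small decreasing sequence of flat pairs are eventually constant, its coordinatewise union is a lower bound. Otherwise (1) provides one. By density there is a flat lower bound.
\end{proof}

It follows that $E_\xi$ and $P_\xi$ are distributive. So the elements of $R_\xi$ and $Q(\Gamma_\xi)$ lie in $V$, and all nodes mentioned by any one of them occur in a single condition of $G_\xi$. Therefore $E_\xi$ is dense in $P_\xi*\dot R_\xi$, and $P_{\xi+1}$ is equivalent to $P_\xi*Q(\dot\Gamma_\xi)$. Each $T_\eta$ has height $\kappa$ and small levels.

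Two conditions that agree on their common domain are compatible. By the $\Delta$-system lemma, $P_{\kappa^+}$ is $\kappa^+$-cc. Thus it preserves cofinalities and the strong inaccessibility of $\kappa$, and each subset of $\kappa$ in $V[G]$ lies in some $V[G_\xi]$ with $\xi<\kappa^+$.

For $1\leq\xi<\kappa^+$, the flat pairs form an atomless $\kappa$-closed poset of size $\kappa$. Also, every power of $R_\xi$ is isomorphic to $R_\xi$, by renaming the indices $i$. Together with Lemma~\ref{ground}, this gives the following.

\begin{corollary}\label{revive}
Let $1\leq\xi<\kappa^+$. In $V[G_\xi]$, every power of $R_\xi$ is distributive and forces that $\kappa$ is weakly compact. The same holds in any extension of $V[G_\xi]$ by a power of $R_\xi$.
\end{corollary}

\topic{Large subsets of the first tree}

A \emph{path} of $R_\xi$ is a sequence $\sigma=\langle(\eta_0,i_0),\dots,(\eta_m,i_m)\rangle$ with $\xi>\eta_0>\dots>\eta_m=0$ and $i_l<\kappa$. For $r\in R_\xi$, put
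\[
s_0=r(\eta_0,i_0),\qquad s_{l+1}=\pi_{\eta_l}(s_l)(\eta_{l+1},i_{l+1}),\qquad \sigma(r)=s_m\in T_0,
\]
provided all these values are defined. If $\sigma(r)$ is defined and $r'\leq r$, then $\sigma(r')$ extends $\sigma(r)$. A path of a power of $R_\xi$ is a path of one of its factors. The isomorphism between $R_\xi$ and a power respects paths, so we may regard a rule on a power as a rule on $R_\xi$.

\begin{lemma}\label{seal}
In $V[G]$, let $Z\subs T_0$ have size $\kappa$. There are $r\in R_{\kappa^+}$ and a path $\sigma$ such that, whenever $r'\leq r$ and $\sigma(r')$ is defined, some element of $Z$ extends $\sigma(r')$.
\end{lemma}

\begin{proof}
Suppose $p^*$ forces that $\dot Z$ is a counterexample. For $(p,r)\in E_{\kappa^+}$, the value $\sigma(r)$ can be computed from $p$. Let $D_\sigma$ be the set of $(p,r)$ such that $\sigma(r)$ is defined and $p$ forces that no element of $\dot Z$ extends it. Each $D_\sigma$ is open and dense below $(p^*,\emptyset)$.

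Below $(p^*,\emptyset)$, choose a decreasing sequence of flat pairs $(p_n,r_n)$, $n<\omega$, with strictly increasing heights. We require $(p_{n+1},r_{n+1})\in D_\sigma$ whenever every entry of $\sigma$ occurs in the domain of $r_n$ or of a label of $p_n$. This is possible because the set of such $\sigma$ is small.

Let $q$ be the lower bound given by the \emph{smallest} cap. Each $b\in B_0$ is reached from some $r(\eta,i)$ by finitely many applications of the second clause of \eqref{cap}. So there is a path $\sigma$, all of whose entries occur by some finite stage, such that $\sigma(r_n)\subs b$ for all large $n$. Hence $q$ forces that no element of $\dot Z$ extends a node in $B_0$. But $q$ also forces that $B_0$ is an entire level of $T_0$, and so that $\dot Z$ is small.
\end{proof}

\topic{The coloring}

Let $C^*$ be a function on the finite subsets of $\kappa$ of size at least two. If $s_1,\dots,s_n\in T_0$ $(n\geq2)$ agree below $\delta$ and have pairwise distinct values at $\delta$, put
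\begin{equation}\label{color}
c(s_1,\dots,s_n)=C^*(\{s_1(\delta),\dots,s_n(\delta)\}).
\end{equation}
Otherwise $c$ is undefined. This function is symmetric, and extending the nodes does not change its value. Until we turn to part (2) of the Main Theorem, $C^*$ is obtained by placing all patterns side by side.

\begin{definition}\label{richdef}
Let $C$ be a pattern on $\delta$, and let $\Sigma$ be a small set of paths of $R_\xi$. A family $\langle z_i:i<\delta\rangle$ in $R_\xi$ \emph{realizes $C$ along $\Sigma$} if
\[
c(\langle\sigma(z_i):i\in w\rangle)=C(w)\quad\text{for all }\sigma\in\Sigma\text{ and }w\in\dom(C).
\]
We call $R_\xi$ \emph{rich} if, for all $C$ and $\Sigma$, such a family exists below every condition.

A rule $\Gamma$ on $R_\xi$ is \emph{splitting} if the following holds for all $C$ and $\Sigma$. In any state obeying $\Gamma$, we can replace any given member $x$ by a family below $x$ realizing $C$ along $\Sigma$, and strengthen the other members, so that the resulting state obeys $\Gamma$.
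\end{definition}

\begin{lemma}\label{rich}
If $\Gamma_\eta$ is splitting whenever $1\leq\eta<\xi$, then $R_\xi$ is rich.
\end{lemma}

\begin{proof}
Let $r$, $C$ and $\Sigma$ be given. Paths with different first entries depend on different coordinates, so we may assume that all paths in $\Sigma$ begin with $(\eta,i)$. Let $s=r(\eta,i)$, or $s=\emptyset$ if this is undefined. If $\eta=0$, then by density some $s'\supseteq s$ has immediate successors $s'{}^\frown\beta$ for all $\beta$ in a copy of $C$ in $C^*$. If $\eta>0$, then by density in $Q(\Gamma_\eta)$ some $s'\supseteq s$ has immediate successors whose labels realize $C$ along the tails of the paths in $\Sigma$. In both cases, use these successors as the values at $(\eta,i)$.
\end{proof}

\section{Main Lemma}

Throughout this section $1\leq\xi<\kappa^+$ and $R=R_\xi$. We work in $V[G_\xi]$ or in an extension of it by a power of $R$. Objects attached to the first factor of a product are also regarded as attached to the product.

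\topic{Colorings of finite sets}

Assume that $R$ is rich. Fix $N\geq2$ with $\lambda_N<\kappa$, and fix $\tau<\kappa$. Let $\lambda$ be the least infinite cardinal greater than $\lambda_N$, and put $L=[\tau]^{<\lambda}$. Then $L$ is small and closed under unions of fewer than $\lambda$ sets. In any pattern, the sets of size at most $N$ have fewer than $\lambda$ types.

A \emph{$k$-ary test} on a power $S$ of $R$ is a symmetric function from a dense open subset of $S^k$ to $L$ whose value is unchanged when its arguments are strengthened. A $0$-ary test is just an element of $L$. A test has a well-defined value at any $k$ mutually generic filters. A family of conditions \emph{decides} a $k$-ary test if the test is defined on all its $k$-element subfamilies. By distributivity, a small family can be strengthened to decide any small set of tests.

The next two lemmas share their data. Let $n\leq N$, and let $d_\nu:[\kappa]^n\to L$ for $\nu<\kappa$. For $r\in R$ let $Y_r\subs\kappa$ be unbounded, with $Y_{r'}\subs Y_r$ whenever $r'\leq r$.

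The first lemma is the one we are after. Its tests predict colors: $\Phi^\nu_a(\vec y)$ will contain $d_\nu(a')$ for each $n$-element set $a'\supseteq a$ that arises later from the nodes labeled $\vec y$, with each of these nodes contributing.

\begin{lemma}[Main Lemma]\label{main}
There are a power $S$ of $R$ and, for all $\nu<\kappa$, $a\in[\kappa]^{\leq n}$ and $k\leq n-|a|$, a $k$-ary test $\Phi^\nu_a$ on $S$ (the arity being shown by the arguments), such that $\Phi^\nu_a()=d_\nu(a)$ when $|a|=n$, and the following holds.

$(*)$ Let $I,A\subs\kappa$ and $X$ be small. Suppose that the family consisting of $x$ and $\langle y_t:t\in X\rangle$ decides all tests $\Phi^\nu_a$ with $\nu\in I$ and $a\subs A$. Let $C$ be a pattern on $\delta$, and let $\Sigma$ be a small set of paths of $S$. Then there are
\begin{itemize}
\item $\alpha\in Y_x$ above all elements of $A$,
\item conditions $y'_t\leq y_t$ for $t\in X$, and
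\item a family $\langle z_i:i<\delta\rangle$ below $x$ realizing $C$ along $\Sigma$,
\end{itemize}
such that for all $\nu\in I$ and all finite $a\subs A$, $u\subs X$ and $w\subs\delta$,
\begin{align}
\Phi^\nu_{a\cup\{\alpha\}}(z_w,y'_u)&\subs\Phi^\nu_a(x,y_u)&&\text{if }|a|+1+|w|+|u|\leq n,\label{inc1}\\
\Phi^\nu_a(z_w,y'_u)&\subs\Phi^\nu_a(x,y_u)&&\text{if }|w|\geq2\text{ and }|a|+|w|+|u|\leq n.\label{inc2}
\end{align}
In particular, the left sides are defined.
\end{lemma}

\begin{lemma}\label{realize}
There are $n$-ary tests $\psi_\nu$ $(\nu<\kappa)$ on $R\times R$ with the following property. If $I\subs\kappa$ is small and the small family $\langle y_t:t\in X\rangle$ decides $\psi_\nu$ for all $\nu\in I$, then there is an injection $j:X\to\kappa$ such that $j(t)\in Y_{y_t}$ and
\[
d_\nu(j[u])\subs\psi_\nu(y_u)\quad\text{for all }\nu\in I\text{ and }u\in[X]^n.
\]
\end{lemma}

We prove both lemmas by induction on $n$, in all the models under consideration at once. Richness holds in each of them, since they have the same small subsets of $V$.

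\begin{proof}[Proof of Lemma~\ref{realize} from Lemma~\ref{main} for the same $n$]
Put $\psi_\nu=\Phi^\nu_\emptyset$, with $n$ arguments. By adding a dummy factor and merging all factors after the first, we may regard $S$ as $R\times R$. Assume that $X$ is a nonzero ordinal, and let $\langle b_t:t\in X\rangle$ be generic for $S^X$ with $y_t\in b_t$. We choose an increasing sequence of ordinals $j(t)\in Y_{y_t}$ such that
\begin{equation}\label{chain}
\Phi^\nu_{a\cup\{j(t)\}}(b_u)\subs\Phi^\nu_a(b_t,b_u)
\end{equation}
whenever $\nu\in I$, $a\subs j[t]$, $u\subs X\setminus(t+1)$ and $|a|+1+|u|\leq n$. At step $t$, the set $A=j[t]$ of earlier choices lies in the ground model. Apply $(*)$ with the $t$-th coordinate as $x$, and read \eqref{inc1} with $w=\emptyset$. This shows that conditions supplying a suitable $j(t)$ are dense below $\langle y_s:s\in X\rangle$, so one exists.

For $u=\{t_1<\dots<t_n\}$, repeated use of \eqref{chain} gives
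\[
d_\nu(j[u])=\Phi^\nu_{j[u]}()\subs\Phi^\nu_{j[u\setminus\{t_n\}]}(b_{t_n})\subs\dots\subs\Phi^\nu_\emptyset(b_u)=\psi_\nu(y_u).
\]
The function $j$ is small, so it belongs to the ground model.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main} from Lemma~\ref{realize} for all $k<n$]
Start with $S=R$. Let $\Phi^\nu_a()$ be $d_\nu(a)$ if $|a|=n$, and $\emptyset$ otherwise. We run through the pairs $(m,k)$ with $m+k<n$ in decreasing lexicographic order. At step $(m,k)$ we enlarge $S$ and define the $(k+1)$-ary tests with $|a|=m$. These are the right sides of those instances of \eqref{inc1} and \eqref{inc2} with $|a|=m$ and $|u|=k$, which we call the \emph{new} inclusions. Their left sides use only tests that have already been defined.

We maintain $(*)$ for the tests and inclusions treated so far, which we call \emph{old}. At the start there are no inclusions, and $(*)$ holds because $R$ is rich.

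Consider step $(m,k)$, and put $S'=S\times S^\kappa$. We write $y^0$ for the first coordinate of $y\in S'$. Let $(b,\langle b_j:j<\kappa\rangle)$ be generic for $S'$, and work for the moment in the extension, where $\kappa$ is weakly compact. For $\gamma<\kappa$, choose $x_\gamma\in b$, a pattern $C_\gamma$, and a small set $\Sigma_\gamma$ of paths of $S$. We arrange that each element of $b$ is above $x_\gamma$, each pattern embeds into $C_\gamma$, and each path belongs to $\Sigma_\gamma$, for all sufficiently large $\gamma$.

\medskip
\noindent{\sf Claim.} For every $\gamma<\kappa$ there are $\alpha_\gamma\in Y_{x_\gamma}\setminus\gamma$ and a family $\mathbf z^\gamma$ of distinct filters $b_j$ with $j\geq\gamma$ such that:
\begin{enumerate}
\item[(a)] these filters contain conditions below $x_\gamma$ that realize $C_\gamma$ along $\Sigma_\gamma$;
\item[(b)] the old inclusions hold for $I=A=X=\gamma$, with $\alpha_\gamma$, $\mathbf z^\gamma$, $b$ in place of $\alpha$, $z$, $x$, and with $b_t$ in place of both $y_t$ and $y'_t$;
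\item[(c)] for each old test $\Phi^\nu_a$ with $\nu<\gamma$ and $a\subs\gamma\cup\{\alpha_\gamma\}$, and each finite $u\subs\gamma$, the value $\Phi^\nu_a(\mathbf z^\gamma_w,b_u)$ depends only on the type of $w$.
\end{enumerate}

To see this, let $C'$ be given by Lemma~\ref{ground}(2) for $C_\gamma$, $n$ and $|L|^{|\gamma|+\aleph_0}$ colors. Take any condition of $S'$ with first coordinate below $x_\gamma$. Strengthen it so that this coordinate and the coordinates $j<\gamma$ decide the relevant old tests. Apply the old form of $(*)$ with $C'$ and $\Sigma_\gamma$, and put the resulting $z_i$ on unused coordinates above $\gamma$. By genericity, then, (a) and (b) can be achieved with $C'$ in place of $C_\gamma$. Now color each $w$ by the list of all values mentioned in (c), and pass to the copy of $C_\gamma$ provided by the choice of $C'$. This proves the Claim.

\medskip
For $\nu<\gamma$, $a\in[\gamma]^m$ and $u\in[\gamma]^k$, collect the left sides of the new inclusions:
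\begin{equation}\label{collect}
g^\gamma_{\nu,a}(u)=\bigcup_{|w|<n-m-k}\Phi^\nu_{a\cup\{\alpha_\gamma\}}(\mathbf z^\gamma_w,b_u)\ \cup\bigcup_{2\leq|w|\leq n-m-k}\Phi^\nu_a(\mathbf z^\gamma_w,b_u).
\end{equation}
By (c), fewer than $\lambda$ different sets occur in this union, so it belongs to $L$. Taking a limit, jointly in $\nu$, $a$ and $u$, we obtain functions $g_{\nu,a}:[\kappa]^k\to L$.

Apply Lemma~\ref{realize} with exponent $k$, in this extension, to the functions $g_{\nu,a}$, the poset $S\cong R$, and the unbounded sets $\{j:y\in b_j\}$ for $y\in S$. We obtain $k$-ary tests $\psi_{\nu,a}$ on $S\times S$. We identify this poset with $S'$ by an isomorphism of the second factors.

Return to the ground model, and fix names for all these objects. For $x\in S'$ and $\vec y\in(S')^k$, put
\[
\Psi_{\nu,a}(x,\vec y)=K\quad\Longleftrightarrow\quad x\Vdash_{S'}\dot\psi_{\nu,a}(\vec y)=K.
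\]
The domain of $\Psi_{\nu,a}$ is dense and open. Let the new test $\Phi^\nu_a$ be the union of the values of $\Psi_{\nu,a}$ over all orderings of its $k+1$ arguments, defined where all these values are.

We verify $(*)$ for $S'$. Let $I,A,x,\langle y_t:t\in X\rangle,C,\Sigma$ be given, and take the generic above so that it contains $x$. The $y_t$ then decide $\psi_{\nu,a}$ for $\nu\in I$ and $a\in[A]^m$. So there is an injection $j:X\to\kappa$ with $y^0_t\in b_{j(t)}$ and
\begin{equation}\label{predict}
g_{\nu,a}(j[u])\subs\psi_{\nu,a}(y_u)\subs\Phi^\nu_a(x,y_u)
\end{equation}
for all such $\nu$ and $a$ and all $u\in[X]^k$. Choose $\gamma$ so large that
\begin{itemize}
\item $I\cup A\cup j[X]\subs\gamma$ and $x_\gamma\leq x^0$,
\item $C$ embeds into $C_\gamma$, and
\item $\Sigma_\gamma$ contains the paths in $\Sigma$ that belong to the first factor,
\end{itemize}
and such that $g^\gamma$ agrees with $g$ at all the arguments in \eqref{predict}.

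Consider $\alpha=\alpha_\gamma$, the filters $b_{j(t)}$, and the part of $\mathbf z^\gamma$ indexed by a copy of $C$. They satisfy the new inclusions by \eqref{collect} and \eqref{predict}. They satisfy the old inclusions by (b), since an old test has the same value at $(b,b_{j[u]})$ as at $(x,y_u)$.

Only a small set of requirements is involved. We can therefore choose one condition from each filter, below $y^0_t$ or $x^0$ as appropriate, so that the inclusions and the realization of $C$ hold for these conditions. The resulting small families lie in the ground model, and they are the first coordinates of the $y'_t$ and the $z_i$.

The left sides of our inclusions do not depend on second coordinates. So we leave the second coordinate of each $y_t$ unchanged. For the $z_i$, we use richness to choose second coordinates, below that of $x$, which realize $C$ along the remaining paths of $\Sigma$. This completes the step.
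\end{proof}

\begin{corollary}\label{reduce}
Suppose $R$ is rich and $d:[\kappa]^N\to\tau$ belongs to $V[G_\xi]$. There is a splitting rule $\Gamma$ on $R$ such that $Q(\Gamma)$ adds an unbounded set on which $d$ takes fewer than $\lambda$ values.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{main} with $n=N$, $d_\nu(a)=\{d(a)\}$ and $Y_r=\kappa$. Fix $r^*\in S$ for which $K=\Phi^0_\emptyset(r^*)$ is defined. Put $(a,\vec r)\in\Gamma$ if either $|a|+|\vec r|>N$, or $\Phi^0_a(\vec r)$ is defined and contained in $K$. The state $(\emptyset,\langle r^*\rangle)$ obeys $\Gamma$, since $\Phi^0_\emptyset()=\emptyset$ by construction.

Given a state obeying $\Gamma$ and a member $x$ of it, apply $(*)$ with $I=\{0\}$. Add $\alpha$ to $A$, replace $x$ by the $z_i$, and replace each $y_t$ by $y'_t$. The new state obeys $\Gamma$: instances involving $\alpha$ are covered by \eqref{inc1}, other instances involving two or more $z_i$ are covered by \eqref{inc2}, and the rest are strengthenings of old instances. So $\Gamma$ is splitting, and $A$ can always be given a new element above the old ones. Every small subset of the generic set $H$ is contained in the third component of a condition in the generic filter, so $H$ is unbounded. Finally, $\{d(a)\}=\Phi^0_a()\subs K$ for all $a\in[H]^N$.
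\end{proof}

\topic{Colorings of pairs}

For pairs we need more exact information, which also allows $\kappa$ colors. We no longer assume that $R$ is rich. Let $d:[\kappa]^2\to\kappa$ belong to $V[G_\xi]$, and put $\bar d(\alpha,\beta)=\min\{d(\alpha,\beta),\alpha\}$ for $\alpha<\beta$. If $v<\alpha$, then $\bar d(\alpha,\beta)=v$ exactly when $d(\alpha,\beta)=v$. Let $\dot h$ be an $R$-name for a limit of the functions $\bar d(\cdot,\beta)$, and let $S=R\times R^\kappa$.

\begin{lemma}\label{pairs}
There are symmetric open sets $O_v\subs S^2$ $(v<\kappa)$ such that the following hold.
\begin{enumerate}
\item Every pair in $S^2$ has an extension that lies in $O_v$ for all but at most two $v$.
\item Suppose $X$ is small and $(x,y_t)\in O_v$ for all $t\in X$. Suppose also that $A$ is a small set of ordinals above $v$, and $x\Vdash\dot h(\alpha)\neq v$ for all $\alpha\in A$. Then for unboundedly many $\beta$ we have $d(\alpha,\beta)\neq v$ for all $\alpha\in A$, and each $y_t$ has an extension forcing $\dot h(\beta)\neq v$.
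\item If $d$ takes values below some $\tau<\kappa$, then there are $v<\tau$ and $y\in R$ such that, for any small family below $y$, there are unboundedly many $\beta$ for which each member of the family has an extension forcing $\dot h(\beta)=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(b,\langle b_j:j<\kappa\rangle)$ be generic for $S$, and let $h$ and $h_j$ be the interpretations of $\dot h$ by $b$ and $b_j$. For each $\gamma$, choose $\beta_\gamma\geq\gamma$ such that $\bar d(\cdot,\beta_\gamma)$ agrees with $h$ below $\gamma$. Take a limit of the truth values of the statements ``$h_j(\beta_\gamma)=v$'', for $j,v<\kappa$. For each $j$, at most one $v$ receives the value true. Call it $e(j)$, and put $e(j)=\kappa$ if there is none.

Say that $y\in R$ \emph{avoids} $v$ if every $y'\leq y$ belongs to some $b_j$ with $e(j)\neq v$. If $y$ does not avoid $v$, take $y'\leq y$ witnessing this. Every condition belongs to some $b_j$, so $y'$ avoids all colors other than $v$. Thus every condition has an extension that avoids all colors but at most one.

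In the ground model, put $(x,y)\in O_v$ if $x$ forces that $y^0$ avoids $v$, and $y$ forces that $x^0$ avoids $v$. Two applications of the preceding paragraph give (1).

For (2), take the generic to contain $x$, and choose $j(t)$ with $y^0_t\in b_{j(t)}$ and $e(j(t))\neq v$. For unboundedly many $\gamma$ we have $A\subs\gamma$ and $h_{j(t)}(\beta_\gamma)\neq v$ for all $t$. Then $\beta_\gamma$ is as required.

Under the assumption of (3), $e(j)<\tau$ for all $j$. We claim that for some $v<\tau$ and $y\in R$, every $y'\leq y$ belongs to a $b_j$ with $e(j)=v$. Otherwise, for each $v<\tau$, the conditions belonging to no such $b_j$ would form a dense open set. By distributivity some condition would then belong to no $b_j$ at all, which is impossible. Now argue as for (2). The conclusions of (2) and (3) are absolute to the ground model.
\end{proof}

\begin{corollary}\label{rect}
Let $\tau<\kappa$, and let $d:[\kappa]^2\to\tau$ belong to $V[G_\xi]$. There is a rule $\Gamma$ on $R$ such that $Q(\Gamma)$ adds a rectangle on which $d$ is constant. Moreover, a state obeying $\Gamma$ still does so after any member is replaced by any small nonempty family below it.
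\end{corollary}

\begin{proof}
Take $v$ and $y$ from Lemma~\ref{pairs}(3). Put $(a,\vec r)\in\Gamma$ if all elements of $a$ are above $v$, and every term of $\vec r$ is below $y$ and forces $\dot h(\alpha)=v$ for all $\alpha\in a$. The last assertion is clear, and the generic set $H$ is unbounded by the choice of $v$ and $y$.

If $A\subs H$ is small, some label forces that $\dot h$ is constantly $v$ on $A$. So for unboundedly many $\beta$ we have $d(\alpha,\beta)=v$ for all $\alpha\in A$. Choose $\alpha_0<\beta_0<\alpha_1<\beta_1<\cdots$ for $\kappa$ steps, with $\alpha_i\in H$ and $d(\alpha_{i'},\beta_i)=v$ for all $i'\leq i$. The $\alpha_i$ and the $\beta_i$ are the sides of the desired rectangle.
\end{proof}

\section{Main Theorem}

Since $2^\kappa=\kappa^+$ and the iteration is $\kappa^+$-cc, the usual bookkeeping lets us treat every coloring of $V[G]$, for each purpose required, at a stage $\xi\geq1$ by which it has appeared. We use the trivial rule at idle stages.

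\topic{Proof of part (1)}

Assume inductively that all earlier rules are splitting, so that $R_\xi$ is rich by Lemma~\ref{rich}. If we are handed a coloring $d:[\kappa]^N\to\tau$ with $\tau,\lambda_N<\kappa$ whose range is to be reduced, we use Corollary~\ref{reduce}. If we are asked for a monochromatic rectangle, we use Corollary~\ref{rect}. That rule, like the trivial one, is splitting because $R_\xi$ is rich. So the induction continues, and all the required positive relations hold in $V[G]$. (If $\lambda_n=\kappa$, the positive relation for exponent $n$ is trivial.)

For the negative relations, extend $c$ to all of $[T_0]^n$ with the value $0$. Let $Z\subs T_0$ have size $\kappa$, let $v<\lambda_n$, and take $r$ and $\sigma$ from Lemma~\ref{seal}. By Lemma~\ref{rich} there are $z_1,\dots,z_n\leq r$ with $c(\sigma(z_1),\dots,\sigma(z_n))=v$. Extending each $\sigma(z_i)$ to an element of $Z$, we get a member of $[Z]^n$ with color $v$. As $|T_0|=\kappa$, this proves $\kappa\nrightarrow[\kappa]^n_{\lambda_n}$. \qed

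\topic{Proof of part (2)}

Here we must preserve colorings with arbitrarily many colors below $\theta$, while destroying every way of patching them together. So we replace richness by a property that can be weakened a little at each stage.

Let $C^*$ now map $[\kappa]^2$ onto the set of finite partial functions $f$ on $\theta\setminus\{0\}$ such that $f(\tau)<\tau$ for all $\tau\in\dom(f)$. Define $c$ on pairs by \eqref{color}. For $0<\tau<\theta$, let $c_\tau(s,s')=c(s,s')(\tau)$ where this is defined.

\begin{definition}
A \emph{demand} on $R_\xi$ is a triple $(\sigma,\tau,\iota)$, where $\sigma$ is a path and $\iota<\tau<\theta$. A pair $(z_0,z_1)$ \emph{meets} it if $c_\tau(\sigma(z_0),\sigma(z_1))=\iota$. A \emph{reserve} is a family $\mathcal K$ of finite sets of demands such that
\begin{enumerate}
\item[(a)] $\mathcal K$ contains all singletons and is closed under subsets, and
\item[(b)] if $F\in\mathcal K$, then $F\cup\{q\}\in\mathcal K$ for all but fewer than $\theta$ demands $q$.
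\end{enumerate}
We call $R_\xi$ \emph{$\theta$-rich} if there is a reserve $\mathcal K$ such that, for each $F\in\mathcal K$, there is below every condition a pair meeting all demands in $F$.

A rule is \emph{$\theta$-splitting} if there is a reserve $\mathcal K$ such that, for each $F\in\mathcal K$, any member $x$ of a state obeying the rule can be replaced by a pair below $x$ meeting $F$, with the resulting state still obeying the rule.
\end{definition}

\begin{lemma}\label{thetarich}
If $\Gamma_\eta$ is $\theta$-splitting whenever $1\leq\eta<\xi$, then $R_\xi$ is $\theta$-rich.
\end{lemma}

\begin{proof}
Divide the demands into blocks according to the first entry $(\eta,i)$ of their path. If $\eta>0$, deleting this entry identifies the block with the demands on $R_\eta$, and we accept the finite sets in a fixed reserve for $\Gamma_\eta$. If $\eta=0$, we accept the finite sets in which no $\tau$ occurs twice. In both cases (a) and (b) hold within the block.

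Let $\mathcal K$ consist of the finite sets whose intersection with every block is accepted. A finite set touches only finitely many blocks, and only these contribute exceptions to (b). So $\mathcal K$ is a reserve. Its members are met below any condition, one coordinate at a time, by the density argument of Lemma~\ref{rich}.
\end{proof}

\begin{lemma}\label{omit}
Suppose $R_\xi$ is $\theta$-rich and $d:[\kappa]^2\to\theta$ belongs to $V[G_\xi]$. There is a $\theta$-splitting rule $\Gamma$ such that $Q(\Gamma)$ adds an unbounded set on which $d$ omits a color.
\end{lemma}

\begin{proof}
Take $S$, $\dot h$ and $O_v$ from Lemma~\ref{pairs}, and let $\mathcal K$ witness that $S\cong R_\xi$ is $\theta$-rich. For $r\in S$ and $F\in\mathcal K$, put
\[
B(r,F)=\{v<\theta:\text{no pair in }O_v\text{ below }r\text{ meets }F\}.
\]
Some pair below $r$ meets $F$, and so do all its extensions. Hence $|B(r,F)|\leq2$ by Lemma~\ref{pairs}(1). The set $B(r,F)$ can only grow when $r$ is strengthened or $F$ is enlarged within $\mathcal K$. Call $(r,F)$ \emph{stable} if no such change makes it grow. Every $(r,F)$ can be made stable by at most two changes, and further changes preserve stability.

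Fix a stable $(r_0,F_0)$. Call a demand $q$ \emph{exceptional} if $F_0\cup\{q\}\notin\mathcal K$. There are fewer than $\theta\leq\kappa$ exceptional demands. For each of them, the set of $r$ such that $(r,F)$ is stable for some $F\in\mathcal K$ containing $q$ is dense and open. By distributivity, we find $r^*\leq r_0$ and, for each exceptional $q$, a set $F_q\in\mathcal K$ containing $q$ with $(r^*,F_q)$ stable. For every other $q$, put $F_q=F_0\cup\{q\}$. Then $(r^*,F_q)$ is again stable, and $B(r^*,F_q)=B(r_0,F_0)$. As $\theta$ is infinite, we can choose
\[
v\in\theta\setminus\bigcup_qB(r^*,F_q).
\]

Let $\mathcal K'$ consist of all subsets of those members of $\mathcal K$ that include some $F_q$. It contains all singletons and inherits (b) from $\mathcal K$, so it is a reserve. By stability,
\begin{equation}\label{survive}
\text{for all }r\leq r^*\text{ and }F\in\mathcal K',\text{ some pair in }O_v\text{ below }r\text{ meets }F.
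\end{equation}
Put $(a,\vec r)\in\Gamma$ if
\begin{itemize}
\item all elements of $a$ are above $v$, and $d$ omits $v$ on $[a]^2$,
\item each term of $\vec r$ is below $r^*$ and forces $\dot h(\alpha)\neq v$ for all $\alpha\in a$, and
\item any two terms of $\vec r$ with distinct indices form a pair in $O_v$.
\end{itemize}
The state $(\emptyset,\langle r^*\rangle)$ obeys $\Gamma$, and $\Gamma$ is $\theta$-splitting by \eqref{survive}.

It remains to see that the generic set is unbounded. Given a state obeying $\Gamma$, replace one member $x$ by a pair $(x_0,x_1)\in O_v$ below it. Apply Lemma~\ref{pairs}(2) to $x_0$ and the family consisting of $x_1$ and the other members. This gives an arbitrarily large $\beta>v$ and extensions of the conditions in that family. Discard $x_0$, keep these extensions, and add $\beta$ to $A$. The resulting state obeys $\Gamma$ and has a member below each member of the original state.
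\end{proof}

Now run the iteration, using Lemma~\ref{omit} for colorings with $\theta$ colors and Corollary~\ref{rect} for rectangles. The rule of that corollary and the trivial rule are $\theta$-splitting whenever $R_\xi$ is $\theta$-rich. So Lemma~\ref{thetarich} keeps the induction going, and the positive relations hold in $V[G]$.

Finally, let $\iota<\tau<\theta$, and let $Z\subs T_0$ have size $\kappa$. Take $r$ and $\sigma$ from Lemma~\ref{seal}. Reserves contain all singletons, so by Lemma~\ref{thetarich} some pair $z_0,z_1\leq r$ meets $(\sigma,\tau,\iota)$. Extending $\sigma(z_0)$ and $\sigma(z_1)$ into $Z$ gives a pair with $c_\tau$-color $\iota$. Thus $c_\tau$, extended with the value $0$, witnesses $\kappa\nrightarrow[\kappa]^2_\tau$. \qed

\section{Conclusions}

We record what the Main Theorem says about the three kinds of improvement mentioned in the introduction.

\begin{corollary}\label{equi}
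For each of the following statements, the existence of a strongly inaccessible $\kappa$ satisfying it is equiconsistent with the existence of a weakly compact cardinal.
\begin{enumerate}
\item $\kappa\nrightarrow[\kappa]^2_\tau$ whenever $0<\tau<\kappa$, but $\kappa\rightarrow[\kappa]^2_\kappa$.
\item $\kappa\nrightarrow[\kappa]^2_{\aleph_m}$ for all $m<\omega$, but $\kappa\rightarrow[\kappa]^2_{\aleph_\omega}$.
\item For a given $n\geq2$, $\kappa\nrightarrow[\kappa]^{n+1}_\kappa$, but $\kappa\rightarrow[\kappa]^n_{\aleph_0}$.
\item $\kappa\nrightarrow[\kappa]^2_\kappa$, but $\kappa\rightarrow(\kappa;\kappa)^2_\tau$ for all $\tau<\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
A weakly compact cardinal remains so in the constructible universe, so we may assume {\sf GCH}. For (1) and (2), use part (2) of the Main Theorem with $\theta=\kappa$ and $\theta=\aleph_\omega$. For (3), use part (1) with $\lambda_m=1$ for $m\leq n$ and $\lambda_m=\kappa$ for $m>n$. For (4), let every $\lambda_m$ be $\kappa$.

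Conversely, if an inaccessible $\kappa$ is not weakly compact in the constructible universe, then $\square(\kappa)$ holds \cite{Tod}. This implies $\kappa\nrightarrow[\kappa;\kappa]^2_\kappa$ \cite{Rin14,RZ}, which contradicts the positive half of each statement.
\end{proof}

By (1) and (2), the exponent in Proposition~\ref{patch} is best possible in both of its cases, and Eisworth's theorem has no analogue at inaccessible cardinals. By (3), each additional coordinate can make the greatest possible difference in the number of colors. By (4), the strongest coloring of squares need not yield even a two-color strong coloring of rectangles, so Rinot's theorem has no analogue there either.

Two things are left open. We have not determined which finite numbers can be the least $\theta$ with $\kappa\rightarrow[\kappa]^n_\theta$. Nor have we described all sequences of these least values when uncountable limit cardinals are allowed in every exponent. Proposition~\ref{patch} shows that monotonicity is then no longer the only restriction.

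\end{document}
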